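\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\psum}{\mathsf{sum}}
\newcommand{\search}{\mathsf{search}}
\newcommand{\low}{\mathit{low}}
\newcommand{\dir}{\mathit{dir}}

\title{On Compressing Permutations with a Heap of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbay and Navarro showed that a permutation of $[1..n]$ made of $\rho$
monotone runs, whose lengths have entropy $\HH$, can be stored in
$n\HH+O(\rho\lg n)+o(n)$ bits so that it and its inverse are evaluated in time
$O(1+\lg\rho/\lg\lg n)$ in the worst case and $O(1+\HH/\lg\lg n)$ on average.
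We give a simpler proof of this theorem, including its construction time. We
sort the runs by length and place one at each node of an implicit heap. This
replaces Huffman codes, their rebalancing, and multiway merging. The counting
inequality that bounds the depths in the heap also gives a short construction
of the compressed strings stored at its nodes, so the only data structure we
import is rank and select on uncompressed bitmaps.
\end{abstract}

\section{Introduction}

Many compact data structures, among them inverted indexes and compressed suffix
arrays, contain a permutation $\pi$ of $[1..n]$ that must be evaluated in both
directions. An arbitrary permutation needs about $n\lg n$ bits, where
$\lg=\log_2$, and Munro et al.~\cite{MRRR12} support $\pi$ and $\pi^{-1}$ in
little more than that. The permutations of the two applications just mentioned,
however, are concatenations of sorted lists, and can be stored in less space.

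Barbay and Navarro~\cite{BN09,BN11} made this precise. Let $\pi$ consist of
$\rho$ contiguous monotone runs, and let $\HH$ be the entropy of their lengths.
Their main result, in its final form \cite[Theorem~4]{BN11}, is an encoding of
$n\HH+O(\rho\lg n)+o(n)$ bits that is built in time $O(n(1+\HH/\lg\lg n))$ and
gives $\pi(i)$ and $\pi^{-1}(i)$ in time $O(1+\lg\rho/\lg\lg n)$, or
$O(1+\HH/\lg\lg n)$ on average over $i$.

Their proof records a merge sort along a multiary Huffman tree. As that tree may
be too deep, its deep subtrees are rebalanced, and a further analysis bounds the
damage to the average time and to the space. The merges use atomic
heaps~\cite{FW94}. The space bound rests on two imported structures with very
low redundancy, one for bitmaps~\cite{GGGRR07} and one for strings over small
alphabets~\cite{GRR08}.

Our proof rests on one observation: if a set of size $n$ is split into parts,
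the $k$th largest part has size at most $n/k$. We put the $k$th longest run at
node $k$ of a complete $t$-ary tree numbered level by level. Its depth is about
$\log_t k$. Then $k\le\rho$ gives the worst-case time and the observation gives
the average time, for the same tree. No code has to be optimized or repaired,
and no tree topology is stored. Nothing is merged either, since we can visit the
values $1,\ldots,n$ directly in order. This argument, in
Section~\ref{sec:runs}, replaces the whole of the original proof.

In Section~\ref{sec:small} we also prove what we need in place of the two
imported structures. The main step there is a second use of the same
observation. We claim no new bounds; the contribution is the proof.

\section{Basic Concepts and Previous Work}

We work on a word RAM with words of $\Theta(\lg n)$ bits. We fix
\[
 t=\lfloor \lg^{1/5} n\rfloor,
\]
so that $t^5=\Theta(\lg n)$ and $\lg t=\Theta(\lg\lg n)$, and we assume that $n$
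is large enough to make $t\ge2$.

\subsection{Entropy and Counting}

\begin{definition}
The \emph{entropy} of positive integers $n_1,\ldots,n_\rho$ with sum $n$ is
$\HH=\sum_k\frac{n_k}{n}\lg\frac{n}{n_k}$. The \emph{type} of a string
$S[1..m]$ over $[0..t]$ is the vector $v=(m_0,\ldots,m_t)$ of its symbol
counts. The number of strings of this type is
$M(S)=M(v)=m!/(m_0!\cdots m_t!)$.
\end{definition}

Clearly $\HH\le\lg n$. Keeping a single term of the multinomial expansion of
$(\sum_k n_k/n)^n=1$ gives
\begin{equation}\label{eq:multinomial}
 \lg\frac{n!}{n_1!\cdots n_\rho!}\le n\HH .
\end{equation}
The observation from the introduction is that, for nonnegative numbers,
\begin{equation}\label{eq:rank}
 x_1\ge x_2\ge\cdots \quad\Longrightarrow\quad k\,x_k\le \sum_i x_i
 \quad\text{for every }k.
\end{equation}
Its use in coding goes back to Wyner~\cite{Wyn72} and Elias~\cite{Eli75}.

\subsection{Data Structures for Sequences}

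For a string $S$, $\rank_c(S,i)$ counts the symbols $c$ in $S[1..i]$, and
$\select_c(S,j)$ is the position of the $j$th $c$. Both are $0$ when the second
argument is $0$. On bitmaps we omit the subscript $c=1$.

We use one classical result without proof: \emph{a bitmap of length $m=O(n)$ can
be stored in $O(m+\lg n)$ bits, in time $O(m+1)$, so that $\rank$ and $\select$
take constant time}~\cite{Jac89,Cla96}. See \cite[Section~2.1]{BGKS15} for the
construction time. This result and the next two lemmas use lookup tables that
depend only on $n$ and take $\sqrt n\,\lg^{O(1)}n$ bits and construction time.
All instances share the tables, and we pay for them once.

\begin{lemma}\label{lem:sums}
Let $a_1,\ldots,a_N$ be nonnegative integers with sum $U$, where $N,U=O(n)$. In
time $O(N+U)$ one can build a structure of $O(Nt+U/\lg n+\lg n)$ bits that
computes $\psum(i)=a_1+\cdots+a_i$ and $\search(j)=\min\{i:\psum(i)\ge j\}$ in
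constant time, for $0\le i\le N$ and $1\le j\le U$.
\end{lemma}

\begin{lemma}\label{lem:string}
A string $S[1..m]$ over $[0..t]$, with $1\le m\le n$, can be encoded in time
$O(m)$ into $\lg M(S)+O(m/\lg n+\lg n)$ bits, so that $S[i]$, $\rank_c(S,i)$ and
$\select_c(S,j)$ take constant time.
\end{lemma}

Results of this kind are known \cite{GGGRR07,GRR08,Pat08}. The two lemmas stand
in for the structures that Barbay and Navarro cite, and we prove them in
Section~\ref{sec:small}.

\subsection{Wavelet Trees}

Our structure, like that of Barbay and Navarro, is a multiary wavelet
tree~\cite{GGV03,FMMN07}. The way we navigate it and the telescoping of its
space are standard. We use it for the string that tells which run holds each
value, a view of permutations taken by Barbay et al.~\cite{BCGNN14}. Their
string representation is faster for large $\rho$, but has redundancy
$o(n)(\HH+1)$. With this view, the space and worst-case time of the theorem also
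follow by quoting a representation for general alphabets~\cite{GRR08,BN15}. That
moves the tree and its analysis into the quoted result, and the average and
construction times still need an argument. The later accounts of
entropy-bounded average depth that we know of use Huffman
shapes~\cite{BCGNN14,CNO14,ONB19}.

The closest precedent for our shape is the work of Brisaboa et
al.~\cite{BFLN12}, who arrange a text in a tree given by a byte code, including
dense codes that depend only on frequency ranks. Alphabet
partitioning~\cite{BCGNN14} also groups symbols by frequency. The symbol $0$
below acts as a terminator, as in wavelet tries~\cite{GO12}.

\section{Contiguous Monotone Runs}\label{sec:runs}

\begin{definition}
A \emph{run} of $\pi$ is an interval of positions on which $\pi$ is increasing
or decreasing. The \emph{values} of the run are the images of these positions.
\end{definition}

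For example, $(2,5,7,9\mid 8,4,1\mid 3,10\mid 6)$ shows a partition into four
runs. We take a partition into $\rho$ runs as given. Section~\ref{sec:find}
removes this assumption.

\subsection{Structure}

\paragraph*{Construction}
Number the runs so that their lengths satisfy $n_1\ge\cdots\ge n_\rho$, by
counting sort. Regard $1,\ldots,\rho$ as the nodes of a $t$-ary heap: the root
is $1$, and for $c\in[1..t]$ the $c$th child of $k$ is $t(k-1)+c+1$, provided
this is at most $\rho$. One division recovers $k$ and $c$ from the child.

Let $V_k$ be the set of values of the runs in the subtree of $k$, including run
$k$ itself. Thus $V_1=[1..n]$. The string $S_k$ has one symbol for each value of
$V_k$, in increasing order of value. The symbol is $0$ if the value belongs to
run $k$, and $c$ if it belongs to the subtree of the $c$th child of $k$. We
store:
\begin{enumerate}
\item each $S_k$, encoded by Lemma~\ref{lem:string}, and a pointer to it;
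\item for each run $k$, the position $\low_k$ of its smallest value, and its
direction $\dir_k$, which is $+1$ if it increases and $-1$ otherwise;
\item the run lengths in left-to-right order, encoded by Lemma~\ref{lem:sums},
and an array of the run numbers in that order.
\end{enumerate}

To produce the strings, label each value with its run in one scan of $\pi$, and
compute the lengths $|V_k|$ bottom-up. Then, for $j=1,\ldots,n$, append $0$ to
the string of the run of $j$ and walk from that node to the root. On each step
out of a $c$th child, append $c$ to the string of the parent.

With $t=2$, the example gives $S_1=1021010102$, $S_2=0010$, $S_3=00$ and $S_4=0$.

\paragraph*{Depth}
Let $d_k$ be the depth of node $k$, with $d_1=0$. If $d_k\ge1$, the level above
$k$ has $t^{d_k-1}$ nodes, all numbered below $k$. Hence $d_k\le1+\log_t k$.
Since $k\le\rho$, and $k\le n/n_k$ by~\eqref{eq:rank},
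\begin{equation}\label{eq:depth}
 d_k\le 1+\log_t\min\{\rho,\;n/n_k\}.
\end{equation}
A value of run $k$ contributes one symbol to each of $d_k+1$ strings. The total
length of the strings is therefore
\begin{equation}\label{eq:length}
 L=\sum_k|V_k|=\sum_k n_k(d_k+1)\le n\,(2+\HH/\lg t).
\end{equation}

\paragraph*{Space and construction cost}
Producing and encoding the strings takes time $O(L)$, and everything else takes
$O(n)$. For the space, note that
\[
 \prod_k M(S_k)
 =\prod_k\frac{|V_k|!}{n_k!\,\prod_{k'\text{ child of }k}|V_{k'}|!}
 =\frac{n!}{n_1!\cdots n_\rho!},
\]
because every $|V_k|!$ with $k\ne1$ cancels. By Lemma~\ref{lem:string}
and~\eqref{eq:multinomial}, the strings take at most
$n\HH+O(L/\lg n+\rho\lg n)$ bits. Here $L/\lg n=O(n/\lg\lg n)$,
by~\eqref{eq:length} and $\HH\le\lg n$. The other components and the lookup
tables add $O(\rho\lg n+n/\lg n)$ bits.

\subsection{Queries}

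\paragraph*{Computing $\pi$ and $\pi^{-1}$}
Suppose that $S_k[p]=c$. By the definition of $S_k$, the $p$th smallest value of
$V_k$ is the $\rank_c(S_k,p)$th smallest value of run $k$ if $c=0$, and of the
subtree of the $c$th child otherwise. The operation $\select_c$ inverts this
correspondence.

To compute $\pi^{-1}(j)$, start with $k=1$ and $p=j$. Set $c\leftarrow S_k[p]$
and $p\leftarrow\rank_c(S_k,p)$. If $c\ne0$, replace $k$ by its $c$th child and
repeat. If $c=0$, then $j$ is the $p$th smallest value of run $k$, and we return
$\low_k+(p-1)\,\dir_k$.

To compute $\pi(i)$, find the run $k$ containing position $i$, by $\search(i)$
on the third component. Then $\pi(i)$ is the $(|i-\low_k|+1)$th smallest value
of that run, so its rank in $V_k$ is $p=\select_0(S_k,|i-\low_k|+1)$. Walk to
the root, setting $p\leftarrow\select_c(S_u,p)$ on each step from a $c$th child
to its parent $u$. As $V_1=[1..n]$, the final $p$ is $\pi(i)$.

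\paragraph*{Query time}
A query that concerns run $k$ takes time $O(1+d_k)$, which is
$O(1+\log_t\rho)$ by~\eqref{eq:depth}. A uniformly random position, or value,
belongs to run $k$ with probability $n_k/n$. So the average time is $O(L/n)$,
which is bounded in~\eqref{eq:length}. We have proved the theorem.

\begin{theorem}[Barbay and Navarro {\cite[Theorem~4]{BN11}}]\label{thm:main}
Let a permutation $\pi$ of $[1..n]$ be partitioned into $\rho$ contiguous
monotone runs whose lengths have entropy $\HH$. In time $O(n(1+\HH/\lg\lg n))$
one can build an encoding of $\pi$ of at most $n\HH+O(\rho\lg n)+o(n)$ bits that
computes $\pi(i)$ and $\pi^{-1}(i)$ in time $O(1+\lg\rho/\lg\lg n)$ for every
$i$. For $i$ uniform in $[1..n]$, the average time is $O(1+\HH/\lg\lg n)$.
\end{theorem}

This includes the binary versions \cite[Theorem~1 and Corollary~2]{BN11}, which
have the same space bound and weaker time bounds.

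\subsection{Finding the Runs}\label{sec:find}

If only $\pi$ is given, we cut off its longest monotone prefix repeatedly, in
total time $O(n)$. This greedy partition meets the bounds of
Theorem~\ref{thm:main} as stated for \emph{any} partition $P$, say with lengths
$n_1,\ldots,n_\rho$ and entropy $\HH$.

Indeed, by induction the $q$th greedy run ends no earlier than the $q$th run of
$P$ from the left, so there are at most $\rho$ greedy runs. A greedy run ends at
$i<n$ only if $\pi(i-1),\pi(i),\pi(i+1)$ is not monotone. Hence each run of $P$,
without its first position, lies inside one greedy run. The greedy entropy
$\HH'$ satisfies $n\HH'=\sum_i\lg(n/\ell_i)$, where $\ell_i$ is the length of
the greedy run containing $i$. The positions of run $k$ of $P$ contribute at
most $\lg n$ to this sum if $n_k=1$, and otherwise at most
\[
 \lg n+(n_k-1)\lg\frac{n}{n_k-1}\;\le\; n_k\lg\frac{n}{n_k}+\lg n_k+2 .
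\]
Thus $n\HH'\le n\HH+\sum_k(\lg n_k+2)$. The last sum is $O(\rho\lg n)$, which
preserves the space bound. It is also $O(n)$, which preserves the time bounds.

\subsection{Adaptive Sorting and General Sequences}

The heap also yields the upper bounds of \cite[Theorems~3 and~5]{BN11}.

\begin{corollary}
An array of length $n$, given with a partition into monotone runs whose lengths
have entropy $\HH$, can be sorted by comparisons in time $O(n(1+\HH))$.
\end{corollary}
\begin{proof}
Use a heap of arity $2$. For $k=\rho,\ldots,1$, merge run $k$, read in
increasing order, with the sorted lists of its at most two children. The total
time is $O(L)$, and \eqref{eq:length} holds with $2$ in place of $t$.
\end{proof}

\begin{corollary}
A string $T[1..n]$ over $[1..\sigma]$ whose symbol counts have entropy $\HH$ can
be stored in $n\HH+O(\sigma\lg n)+o(n)$ bits, with access, $\rank$ and $\select$
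in time $O(1+\lg\sigma/\lg\lg n)$. The average time is $O(1+\HH/\lg\lg n)$ if
the symbol involved is drawn according to its frequency in $T$.
\end{corollary}
\begin{proof}
Treat the increasing list of positions of each occurring symbol as the values of
a run, and store the correspondence between symbols and nodes. Access is the
descent used for $\pi^{-1}$, and $\select$ is the ascent used for $\pi$. For
$\rank$, follow the path from the root to the node of the symbol, applying
$\rank_c$ on each step to a $c$th child and $\rank_0$ at the end. The analysis
is unchanged.
\end{proof}

\section{Sequences over Small Alphabets}\label{sec:small}

It remains to prove the two lemmas. Nothing here depends on
Section~\ref{sec:runs}.

\subsection{Partial Sums}

We use the old device of removing the empty pieces of a sparse bitmap, level by
level (see, e.g., \cite{CFKS86}).

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
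Let the bitmap $Z[1..N]$ mark the nonzero $a_i$, and let $X[1..U]$ mark the
positive prefix sums. Then
\[
 \psum(i)=\select(X,\rank(Z,i)),\qquad
 \search(j)=\select(Z,\rank(X,j-1)+1).
\]
We store $Z$ as a plain bitmap. The bitmap $X$ may be too long for that, but it
has at most $N$ ones. Cut it into pieces of $t$ bits, the last possibly shorter.
Let $Y$ be the concatenation of the nonzero pieces, and let $X'$ have one bit
per piece, marking the nonzero ones. For $1\le x\le t$,
\begin{align*}
 \rank(X,(p-1)t+x)&=\rank\bigl(Y,\;t\cdot\rank(X',p-1)+x\cdot X'[p]\bigr),\\
 \select(X,j)&=(\select(X',p)-1)\,t+x
   \qquad\text{if }\select(Y,j)=(p-1)t+x,
\end{align*}
and $X'[p]$ is a difference of two ranks. Store $Y$, of length at most $Nt$, as
a plain bitmap. Repeat the process on $X'$, which again has at most $N$ ones.
After five rounds the remaining bitmap has length
$\lceil U/t^5\rceil=O(U/\lg n+1)$, and we store it in plain form too. Each round
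takes linear time to build, and a query makes $O(1)$ calls to plain bitmaps.
\end{proof}

\subsection{Short Strings}

The usual method encodes a block by its type and its index among the blocks of
that type~\cite{RRR07}. This is too wasteful here: even one bit lost by rounding
each index could add up to $\Omega(n)$ bits over the heap. We avoid rounding by
splitting each type into groups whose sizes are powers of two, as Elias did to
extract unbiased bits~\cite{Eli72}. We then name the groups of many blocks
together, using~\eqref{eq:rank}. The general plan of jointly encoding a short
informative part of several blocks is due to Golynski et
al.~\cite{GGGRR07,GRR08}; see also P\u{a}tra\c{s}cu~\cite{Pat08}.

A \emph{block} is a nonempty string over $[0..t]$ of length at most $t^4$, and a
\emph{chunk} is one of length at most $t^7$. The type of either takes
$O(t\lg t)$ bits. Call an object \emph{small} if it takes $O(t^4\lg t)$ bits, as
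a block does. Since $t^4\lg t=o(\lg n)$, a table indexed by a constant number of
small objects has $n^{o(1)}$ entries.

\begin{lemma}\label{lem:chunk}
A chunk of type $v$ can be encoded in linear time into $\lg M(v)+O(t\lg t)$
bits, so that access, $\rank$ and $\select$ take constant time.
\end{lemma}
\begin{proof}
For each block type $u$, write $M(u)$ as a sum of distinct powers of two, and
split the blocks of type $u$ into \emph{groups} of those sizes. The group of
size $2^e$ is named by the pair $(u,e)$, in $O(t\lg t)$ bits. A block is
identified within this group by an \emph{offset} of exactly $e$ bits.

Cut the chunk into at most $t^3$ blocks, all of length $t^4$ except possibly the
last. Its \emph{header} $h$ is the sequence of the names of their groups, and is
small. The header determines the type $v$ of the chunk and the total length
$E(h)$ of its offsets. Every choice of offsets gives a different chunk, so
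exactly $2^{E(h)}$ chunks have header $h$.

List the headers of chunks of type $v$ by nonincreasing $E$, and let $h$ be the
$r$th. These headers partition the $M(v)$ chunks of type $v$, so \eqref{eq:rank}
gives $r\,2^{E(h)}\le M(v)$, that is,
\[
 \lg r+E(h)\le\lg M(v).
\]
The code consists of $v$ and $\lfloor\lg r\rfloor$ in fixed fields of
$O(t\lg t)$ bits, then $r$ in $\lfloor\lg r\rfloor+1$ bits, and then the
offsets. It has the claimed length. Moreover $r$ is small, being at most the
number of headers.

A query takes three table lookups. The first maps $(v,r)$ to $h$. The header
gives the type and offset length of every block. So a second table, indexed by
$h$ and the query, can identify the block holding the requested position or
occurrence. It returns the group of that block, the location of its offset, and
the numbers of symbols, and of copies of the queried symbol, that precede the
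block. We read the offset. A third table, indexed by the group, the offset and
the query relative to the block, answers within the block.

To encode, we use tables mapping a block to its group and offset, and a header
to $(v,r)$. All the tables are built in time $n^{o(1)}$ by enumerating and
sorting blocks and headers. Chunks are never enumerated.
\end{proof}

\subsection{Long Strings}

\begin{proof}[Proof of Lemma~\ref{lem:string}]
If $m\le t^7$, use Lemma~\ref{lem:chunk}. Otherwise cut $S$ into
$Q=\lceil m/t^7\rceil$ chunks $C_1,\ldots,C_Q$, all of length $t^7$ except
possibly the last, and note that $Qt^2=O(m/\lg n)$. Encode each chunk by
Lemma~\ref{lem:chunk}, pad its code to a multiple of $t$ bits, and concatenate
the codes. Rearranging symbols within chunks preserves the type of $S$, so
$\prod_q M(C_q)\le M(S)$. The codes thus take at most $\lg M(S)+O(Qt^2)$ bits.

We apply Lemma~\ref{lem:sums} to two sequences. The first lists the code lengths
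divided by $t$, and locates the code of any chunk. The second has, at index
$cQ+q$, the number of symbols $c$ in $C_q$. Both have $O(Qt)$ entries and sum
$O(m)$, so they take $O(m/\lg n+\lg n)$ bits and $O(m)$ construction time.

By the second sequence, the number of symbols $c$ before chunk $q$ is
$\psum(cQ+q-1)-\psum(cQ)$, and the $j$th $c$ of $S$ lies in chunk
$\search(\psum(cQ)+j)-cQ$. Position $i$ lies in chunk $\lceil i/t^7\rceil$.
Hence each query on $S$ reduces in constant time to one query on a chunk.
\end{proof}

\section{Conclusions}

\paragraph*{Sorting instead of optimal coding}
The leading term of the space does not depend on the shape of the tree, as
Barbay and Navarro already noted, and the time bounds need the depths only up to
a constant factor. An optimal code is therefore unnecessary, and sorting by size
suffices. The same holds for the headers of Lemma~\ref{lem:chunk}. In both
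cases the rank of an object is bounded by the number of objects, which gives the
worst-case time, and by the inverse of its share of the total, which gives the
entropy bound.

\paragraph*{Other query distributions}
The space bound holds for any numbering of the runs, since it uses only the
telescoping product and $L\le n(2+\log_t\rho)$. If the runs are queried with
known probabilities, we may number them by decreasing probability instead. The
space and worst-case time stay the same, the construction takes time
$O(n(1+\lg\rho/\lg\lg n))$, and the entropy of the query distribution replaces
$\HH$ in the average time.

\end{document}
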